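\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Surface location of atoms attached to $^3$He and $^4$He nanodroplets of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically where a neutral atom resides on a helium droplet. In the sharp-interface model we prove that a Lennard-Jones dopant with solvation parameter $\lambda\le1.55$, such as Na on either isotope, prefers the surface for every droplet size, by an energy gap independent of size. We also prove that a dopant which makes a ``dimple'' on the flat surface of both liquids lies deeper in $^3$He, and that the solvation threshold is unique. For a general density functional, we derive a sum rule that fixes the $N^{-1/3}$ term of the solvation energy from the number of atoms the dimple displaces. At threshold the dimple displaces more liquid than the bubble, so curvature favors submersion.
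\end{abstract}

\maketitle

The electronic spectrum of an atom carried by a helium nanodroplet reveals whether it is inside the liquid or on its surface. Most dopants dissolve, whereas alkali atoms stay in a surface ``dimple''. Stienkemeier {\it et al.}~\cite{source} established this for Na on $^3$He droplets by spectroscopy and by Finite Range Density Functional (FRDF) calculations. They found the atom deeper than on $^4$He, attributed this to the lower surface tension, and fitted the solvation energies to a mass formula. The calculations were later extended to other alkali \cite{mayol} and alkaline earth atoms \cite{hernando}; see \cite{review} and Refs.~therein.

These results are numerical, and each concerns one dopant and selected droplet sizes. The general rule in use is due to Ancilotto, Lerner and Cole \cite{alc}. It involves the parameter
\begin{equation}
\lambda=\frac{\rho_0\,\epsilon\,r_m}{2^{1/6}\sigma},
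\end{equation}
where $\epsilon$ and $r_m$ are the depth and position of the dopant--He well, $\rho_0$ is the saturation density and $\sigma$ the surface tension. Their model calculations favor the surface for $\lambda<1.9$. Sharp-interface models have also been applied to alkali atoms on flat surfaces \cite{acct} and to the submersion of alkali clusters \cite{stark}. To our knowledge, neither a location criterion valid for all droplet sizes nor the ordering of the two isotopes has been proved.

Here we obtain both. Statements (I)--(III) below are proved within the sharp-interface model, which neglects the width of the surface and the zero-point motion of the dopant. They are not claimed as theorems about the FRDF. The sum rule (IV) is an asymptotic derivation that applies to the FRDF as well. All the decimals in our proofs are evaluations of closed formulas.

We place the dopant at the origin. The liquid fills a region $\Omega$ of volume $N/\rho_0=4\pi R^3/3$, and its energy in units of $\sigma$ is
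\begin{equation}
E[\Omega]=|\partial\Omega|+\int_\Omega w\,d{\bf r},\qquad w(r)=\frac{\rho_0V(r)}{\sigma},
\end{equation}
where $|\partial\Omega|$ is the area. The pair potential $V$ is smooth, vanishes at $r=s$, decreases up to $r_m$, and then increases to zero as $-C_6/r^6$. We also assume that $r^kV(r)$ is strictly decreasing for some $k\ge6$. In the Lennard-Jones (LJ) case we take $s=1$, so that $w=4\lambda(r^{-12}-r^{-6})$ and any $6\le k\le12$ will do.

On $(0,s)$ the function $rw$ falls from $\infty$ to $0$. We may therefore define radii $a'<a<s$ by $a'w(a')=4$ and $aw(a)=2$. We write $B_c$ for the ball $r<c$, and
\begin{equation}
J_j(c)=-\int_c^\infty w\,r^j\,dr .
\end{equation}
We call the dopant {\it submerged} if the liquid, together with its closed cavities, contains $B_{r_m}$. Neither the droplet nor the cavity has to be spherical or centered.

Our first result concerns droplets of arbitrary size. Let
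\begin{gather}
\alpha=\sup_c\frac{J_2(c)}{c^2},\qquad
\beta=\sup_c\frac{J_3(c)+c^2J_1(c)}{2c^3},\nonumber\\
\kappa=\tfrac32-\alpha-\tfrac32\left[\max\left(\beta-\tfrac53,0\right)\right]^2 .
\end{gather}

(I) {\it If $rw>-2$ everywhere and $\kappa>0$, then for every $N$ there is a configuration whose energy lies at least $2\pi\sigma\kappa a'^2$ below that of every submerged one. For LJ dopants the hypotheses hold whenever $\lambda\le1.55$.}

We first bound the submerged energies from below. Let $C$ be the union of the closed cavities, $D=\Omega\cup C$, and let a superscript $\mathsf c$ denote the complement. Then $E=O[D]+I[C]$, with
\begin{equation}
O[D]=|\partial D|-\int_{D^{\mathsf c}}w,\qquad I[C]=|\partial C|+\int_{C^{\mathsf c}}w .
\end{equation}
For centered balls these are $O(b)=4\pi[b^2+J_2(b)]$ and $I(c)=4\pi[c^2-J_2(c)]$. The function $O(b)$ is increasing because $rw>-2$. Since $D\supset B_{r_m}$ and $-w$ decreases beyond $r_m$, replacing $D$ by the centered ball of equal volume lowers both terms of $O[D]$.

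For the cavity, the divergence theorem applied to $\hat{\bf r}$ gives $|\partial C|\ge\int_C2/r$, with equality for centered balls. With $g=2/r-w$ it follows that
\begin{equation}
I[C]-I(a)\ge\int_{C\setminus B_a}g-\int_{B_a\setminus C}g .
\label{cavity}
\end{equation}
The function $g$ is positive for $r>a$, and is negative and increasing for $r<a$. Hence $I[C]\ge I(c)$, where $B_c$ has the volume of $C\cap B_a$. Altogether
\begin{equation}
E\ge E_{\rm sh}(c)\equiv O(b)+I(c),\qquad b^3=R^3+c^3,
\end{equation}
which is the energy of a concentric shell with $c\le a$.

If $R<s$, the same steps give $E\ge O(s)+I(a)\ge4\pi(s^2+a^2)$, because $J_2$ is largest at $s$. A spherical droplet placed outside $B_s$ has $E<4\pi R^2$, and (I) follows. We may thus take $R\ge s$. Then
\[
\frac{dE_{\rm sh}}{dc}=4\pi c^2\left[\frac2b+w(b)+\frac2c-w(c)\right]
\]
is negative for $c<a'$, so the best shell has $c\ge a'$.

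We compare that shell with the region $\Omega_t$ obtained by removing $B_c$ from a ball of radius $q$ whose center lies at distance $L=(q^2+c^2)^{1/2}$ from the dopant. The two spheres meet at right angles, and $q$ is chosen to give the prescribed volume. Put $e=c/L$ and $u=q/L$, so that $e^2+u^2=1$. The removed lens has volume $\frac\pi3[c^3(2-3e+e^3)+q^3(2-3u+u^3)]$, and therefore
\begin{equation}
b^3-q^3=\frac{c^3}{2}+\frac{c^3e}{4}\left[2+\frac{u^2}{(1+u)^2}\right]\ge\frac{c^3}{2}(1+e).
\end{equation}
Since $b^3\le q^3+c^3\le L^3$, we have $b\le L$ and
\begin{equation}
2(b^2-q^2)\ge\frac{4(b^3-q^3)}{3b}\ge\tfrac23c^2e(1+e).
\label{vol}
\end{equation}
The area is that of two spherical caps,
\begin{align}
\frac{|\partial\Omega_t|}{2\pi}&=c^2(1-e)+2q^2-\frac{c^2u^2}{1+u}\nonumber\\
&\le2q^2+c^2\left(\tfrac12-e+\tfrac12e^2\right).
\label{area}
\end{align}
For $c<r<L+q$, the liquid covers the fraction $f=\frac12-(r^2+c^2)/(4rL)$ of the sphere of radius $r$. Beyond $L+q$ both this expression and $w$ are negative, so
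\begin{equation}
\int_{\Omega_t}w\le4\pi\!\int_c^\infty\! f w r^2dr=-2\pi J_2+\frac\pi L(J_3+c^2J_1),
\label{pot}
\end{equation}
with the $J_j$ evaluated at $c$. The shell satisfies $E_{\rm sh}\ge4\pi[b^2+c^2-J_2(c)]$, as $J_2(b)>0$. Equations (\ref{vol})--(\ref{pot}) now yield
\begin{equation}
\frac{E[\Omega_t]-E_{\rm sh}}{2\pi c^2}\le\alpha-\tfrac32+\left(\beta-\tfrac53\right)e-\tfrac16e^2\le-\kappa .
\end{equation}
The droplet size enters only through $e$, over which we have maximized. This proves the general part of (I).

For the LJ potential,
\[
J_j(c)=4\lambda\left[\frac{c^{j-5}}{5-j}-\frac{c^{j-11}}{11-j}\right],
\]
from which $\alpha=\frac8{11}(\frac{15}{11})^{5/6}\lambda<0.9418\lambda$, $\beta=\frac9{11}(\frac{50}{33})^{5/6}\lambda<1.1568\lambda$, and $rw>-1.132\lambda$. For $\lambda\le1.55$ these give $\kappa>0.016$ and $rw>-2$, which completes the proof.

We use $\rho_0=0.0163\,(0.0218)$~\AA$^{-3}$ and $\sigma=0.113\,(0.274)$~K/\AA$^2$ for $^3$He ($^4$He) \cite{source}. Then (I) covers every LJ dopant with $\epsilon r_m\le12.0\,(21.8)$~K\,\AA. For Na, with $\epsilon\approx1.7$~K and $r_m\approx6.4$~\AA\ \cite{patil}, one has $\lambda\approx1.4\,(0.8)$, and the guaranteed gap is about 3\,(34)~K for all $N$. The heavier alkali atoms have smaller $\epsilon r_m$ and are also covered. Li on $^3$He lies at the edge of the range.

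To compare the isotopes we turn to the flat surface, where the energy is
\begin{equation}
F[\Omega]=\int_{\partial\Omega}(1-n_z)\,dA+\int_\Omega w\,d{\bf r},
\end{equation}
with ${\bf n}$ the outward normal. The first term is the area in excess of that of a horizontal plane. Ground states exist by the usual compactness argument for sets of locally finite perimeter \cite{maggi}. The {\it bubble} $r>a$ has $F=I(a)$.

By a {\it dimple} we mean a smooth, axially symmetric ground state whose meridian starts on the axis a distance $r_1$ beneath the dopant, recedes from it at a positive rate, and levels off at a height $z=d$. Thus $d$ is the immersion depth of the atom, negative if it floats above the level of the liquid. We write $w=\lambda v$, so that a change of isotope only changes $\lambda$.

(II) {\it Let $\Omega_1$ and $\Omega_2$ be ground states for $\lambda_1<\lambda_2$, and let $t=(\lambda_1/\lambda_2)^{1/(k-1)}$. Then:}

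(a) {\it The contracted region $t\Omega_2$ contains $\Omega_1$.}

(b) {\it If $\Omega_1$ is the bubble, so is $\Omega_2$. There is therefore a single threshold $\lambda_c$.}

(c) {\it If both are dimples, then $d_2>d_1$.}

We use a standard exchange argument for surfaces of prescribed curvature \cite{acc}. Let $\Omega$ and $\tilde\Omega$ be ground states for $w$ and $\tilde w$. Replacing them by their intersection and their union, respectively, only redistributes or removes pieces of boundary. Neither energy can decrease, so
\begin{equation}
\int_{\Omega\setminus\tilde\Omega}(w-\tilde w)\,d{\bf r}\le0 .
\label{exchange}
\end{equation}
The region $t\Omega_2$ is a ground state for $\tilde w(r)=\lambda_2t^{-1}v(r/t)=\lambda_1t^{-k}v(r/t)$. This is strictly less than $\lambda_1v(r)$ because $r^kv$ is decreasing, and Eq.~(\ref{exchange}) gives (a). If $\Omega_1$ is the bubble, (a) shows that the complement $C$ of $\Omega_2$ is bounded. Then $F=I[C]$, and Eq.~(\ref{cavity}) gives (b).

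For (c) we need the shape equation. Let $x=r\sin\theta$ and $z=-r\cos\theta$ describe the meridian, let $\psi$ be its slope angle, and put $G=x\sin\psi$. The Euler--Lagrange equation is $dG=wx\,dx$. The function $G$ vanishes on the axis, and also at infinity, since otherwise $z$ would grow logarithmically. Using $r$ as the variable, and $x\,dx=r\,dr-z\,dz$,
\begin{equation}
z'=\frac{\sin\psi}{\sin(\theta-\psi)},\qquad G(r)=-\int_r^\infty w\,(r-zz')\,dr,
\label{shape}
\end{equation}
where $0<\theta-\psi<\pi$ because the meridian recedes.

Near any point with $\psi=0$, the function $G$ increases if $r<s$ and decreases if $r>s$. A zero of $\psi$ at $r\ge s$ would leave $G$ negative from there on, whereas Eq.~(\ref{shape}) makes it positive far away. Hence $r_1<s$. For $r_1<r<s$, $G$ starts positive and cannot return to zero. Thus $0<\psi<\theta$ throughout, and $z$ increases from $-r_1$ to $d$.

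If $d_1>0$, (a) gives $td_2\ge d_1$, which proves (c). It remains to exclude $d_2\le d_1\le0$. In that case both meridians have $z<0$ and $\theta<\pi/2$. As $r\to\infty$, $G_2/G_1\to\lambda_2/\lambda_1$, so that
\begin{equation}
z_2<z_1,\qquad G_2>G_1
\label{order}
\end{equation}
for large $r$. Let $(r_*,\infty)$, with $r_*\ge s$, be the largest interval on which Eq.~(\ref{order}) holds. There $x_2<x_1$, $\theta_2<\theta_1$ and $\psi_2>\psi_1$, whence $z_2'>z_1'>0$. Consequently $z_2<z_1$ at $r_*$ as well, and at that point
\begin{equation}
\frac{G_2}{\lambda_2}-\frac{G_1}{\lambda_1}=\int_{r_*}^\infty|v|\left(|z_2|z_2'-|z_1|z_1'\right)dr>0 .
\label{outer}
\end{equation}
Both inequalities are still strict at $r_*$, so $r_*=s$.

It follows that $\Omega_2\setminus\Omega_1$ lies inside $B_s$, where $\lambda_2v>\lambda_1v$. By Eq.~(\ref{exchange}) it is empty. Hence $x_2\le x_1$ for $r<s$, where we set $x=0$ before a meridian starts. Integrating $dG=wx\,dx$ by parts from the axis gives
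\[
\frac{G_i(s)}{\lambda_i}=\frac12\int_0^s|v'|\,x_i^2\,dr .
\]
This contradicts Eq.~(\ref{outer}) and proves (c).

For any given dopant, $\lambda$ is 1.8 times larger in $^3$He than in $^4$He. The deeper position found for Na in Ref.~\cite{source} is therefore, in this model, common to all dopants of our class. An atom may float on $^4$He and dissolve in $^3$He, as Sr does \cite{hernando}, but the reverse cannot happen.

Our next result locates the threshold and compares the two states near it.

(III) {\it For LJ dopants, $1.75\le\lambda_c\le10/3$. For every $\lambda$ in this interval, the empty volume $\mathcal V$ of any dimple below the plane $z=d$ exceeds the volume $4\pi a^3/3$ of the bubble.}

For the lower bound we take $\lambda=1.75$ and the trial region $r>0.97$, $z<\zeta(r)$. Here $\zeta$ is piecewise linear through $(r,\zeta)=(0.97,0)$, $(1.1,0.25)$ and $(1.5,0.4)$, and constant beyond. The hemisphere contributes $\pi(0.97)^2$ to the excess area. On a segment of slope $m$ the area element is $2\pi r^{1/2}[r(1+m^2)-2m\zeta]^{1/2}dr$. By the Cauchy--Schwarz inequality, its excess area is at most $2\pi$ times
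\[
\left[\bar r^2(\Delta r^2+\Delta\zeta^2)-2\bar r\bar\zeta\,\Delta r\,\Delta\zeta\right]^{1/2}-\bar r\,\Delta r+\bar\zeta\,\Delta\zeta ,
\]
where bars denote midpoint values. This equals $0.17355$ and $0.03642$ for the two segments. The potential term is
\[
-2\pi\Big[J_2(0.97)+\!\int\! J_1\,d\zeta\Big]=-2\pi\lambda\,(0.87629+0.19481).
\]
Hence $F<-2.387\pi$. The bubble has $0.964<a<0.965$, so $I(a)>4\pi[0.964^2-J_2(0.965)]>-2.382\pi$, and it is not a ground state.

For the upper bound let $\lambda>10/3$. Define $\omega=1$ for $r\le a$, and
\[
r\omega=a+\frac12\int_a^r w\,r\,dr
\]
up to the first zero of $\omega$, with $\omega=0$ beyond it. This zero exists because $J_1(c)-2c$ is largest at $c=a$ and equals $0.6\lambda-2>0$ at $c=1$. Also $r\omega'=rw/2-\omega\le0$ between $a$ and that zero, because $rw$ decreases on $(a,1)$ and is negative afterwards.

The field ${\bf X}=-\omega\hat{\bf r}+(1-\omega)\hat{\bf z}$ has $|{\bf X}|\le1$, so $1-n_z\ge({\bf X}-\hat{\bf z})\cdot{\bf n}$. For $r<a$ one has $\nabla\cdot{\bf X}+w=-g>0$. For $r>a$ one has $\nabla\cdot{\bf X}\le-2(r\omega)'/r\le-w$. The divergence theorem then gives, for any $\Omega$,
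\[
F\ge\int_\Omega(\nabla\cdot{\bf X}+w)\ge\int_{r>a}(\nabla\cdot{\bf X}+w)=I(a),
\]
and the bubble is a ground state.

Now consider a dimple with $1.75\le\lambda\le10/3$, for which $a<0.98$. Its curvature at the bottom is $w(r_1)/2$ and cannot exceed $1/r_1$, so $r_1\ge a$. Since $G\le x\le r$ and $|w|\le\lambda$ for $r\ge1$, Eq.~(\ref{shape}) at $r=1$ gives
\[
1\ge0.6\lambda-\tfrac12\lambda\,[\max(d,0)]^2 ,
\]
and thus $d>0.239$. If $d\ge a$, the empty region properly contains $B_a$ and we are done. Otherwise we write
\begin{equation}
\frac{\mathcal V}{\pi}=\int(r^2-z^2)\,dz\ge\tfrac23r_1^3+r_1^2d-\tfrac13d^3+Y,
\label{V}
\end{equation}
with $Y=\int_1^\infty(r^2-r_1^2)z'\,dr$. By Eq.~(\ref{shape}),
\[
rz'\ge G\ge J_1(r)-d\int_r^\infty|w|z'\,dr .
\]
We insert this in $Y$ and exchange the integrations. We then use $\int_1^r(r-r_1^2/r)\,dr\le\frac12(r^2-r_1^2)(1-r^{-2})$ and $\frac12|w|(1-r^{-2})<0.14\lambda$ for $r\ge1$. The result is $Y\ge\lambda(0.45-0.21r_1^2)-0.14\lambda dY$, so that
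\[
Y\ge\frac{0.45-0.21r_1^2}{0.572+0.14d}.
\]
With this bound the right side of Eq.~(\ref{V}) increases with $r_1$, and we may set $r_1=a$:
\[
\frac{\mathcal V}{\pi}-\frac43a^3\ge\frac{0.45-0.21a^2}{0.572+0.14d}-\frac{(a-d)^2(2a+d)}{3}.
\]
The worst case is $a=0.98$, where the numerator exceeds $0.248$. The product $(0.572+0.14d)(0.98-d)^2(1.96+d)/3$ decreases with $d$ and is below $0.244$ at $d=0.239$. The right side is therefore positive, which proves (III).

We finally consider the solvation energy
\[
S(N)=E({\rm A}@{\rm He}_N)-E({\rm He}_N)
\]
of an atom A, in physical units and for a general density functional. Let $a_s=(36\pi)^{1/3}\sigma\rho_0^{-2/3}$ be the surface coefficient of the pure droplet. Let $n=\int(\rho_{\rm pure}-\rho_{\rm doped})\,d{\bf r}$ be the number of atoms displaced by the dimple from a flat surface with the same asymptotic level, or by the bubble from the bulk liquid.

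(IV) {\it For either state,}
\begin{equation}
S(N)=S_0+\frac{S_1}{N^{1/3}}+o(N^{-1/3}),\qquad S_1=\tfrac23\,a_s\,n .
\label{sumrule}
\end{equation}

The derivation rests on two assumptions. First, the energies are smooth in $N$, with a pure-droplet chemical potential obeying $\mu'(N)\simeq-\frac29a_sN^{-4/3}$. For $^3$He this means leaving out shell effects, as in the Thomas--Fermi treatment of Ref.~\cite{source}. Second, the density near the atom tends to the flat or bulk solution as $N\to\infty$, while far from it the liquid responds linearly through its compressibility and surface tension.

Define $n(N)$ by requiring that the pure droplet with $N+n(N)$ atoms have the chemical potential of the doped droplet with $N$ atoms. Then, exactly,
\begin{equation}
S'(N)=\mu\big(N+n(N)\big)-\mu(N).
\label{dS}
\end{equation}
We must check that $n(N)\to n$, i.e.\ that no atoms are displaced by a slight deformation of the whole droplet. Far from the dopant the perturbing van der Waals field is $O(r^{-6})$, and so is the bulk density response. At fixed $\mu$, the normal displacement $h$ of the surface at polar angle $\vartheta$ from the dopant obeys
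\[
\frac{(\sin\vartheta\,h')'}{\sin\vartheta}+2h=\frac{R^2P}{\sigma},\qquad P=O(r^{-6}),
\]
with $r\simeq2R\sin(\vartheta/2)$. The homogeneous solutions are $\cos\vartheta$ and $1+\cos\vartheta\ln\tan(\vartheta/2)$. The solution that is regular at the antipode is
\begin{gather*}
h=h_0\cos\vartheta+\frac{R^2}{\sigma}\int_\vartheta^\pi K\,P(\vartheta')\sin\vartheta'\,d\vartheta',\\
K=\cos\vartheta-\cos\vartheta'+\cos\vartheta\cos\vartheta'\ln\frac{\tan(\vartheta'/2)}{\tan(\vartheta/2)} .
\end{gather*}
The first term is a translation, removed by recentering the pure droplet. The second is $O(r^{-4})$ uniformly in $R$. The number of atoms displaced beyond a distance $\ell$ is therefore $O(\ell^{-2})$ uniformly in $N$. Letting $N\to\infty$ and then $\ell\to\infty$ gives $n(N)\to n$, and integrating Eq.~(\ref{dS}) yields Eq.~(\ref{sumrule}).

Equation (\ref{dS}) is of the same type as the nucleation theorem \cite{kashchiev}, and work against the Laplace pressure is familiar for colloids at curved interfaces \cite{colloids}. What Eq.~(\ref{sumrule}) adds is that, for an atom, the interface width, the solvation shells and the van der Waals tail enter $S_1$ only through $n$.

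The sum rule gives $S_1=5.7\,n$~K for $^3$He and $11.3\,n$~K for $^4$He. The fits of Ref.~\cite{source} have $|S_1|=31.6$ and $28.3$~K. Read as asymptotic values, these nearly equal numbers correspond to $n\approx5.6$ and $2.5$, so the $^3$He dimple has three times the volume, about 340 against 115~\AA$^3$. With the reported depths of about 4.5 and 2~\AA, both volumes imply a reasonable radius of 4--5~\AA. The coefficients $S_1$ are, however, printed there with a negative sign, which would require the dimple to gather more atoms than it expels. We suspect a sign convention in the fit, but have not checked this against the original data.

Combining (III) and (IV), a LJ dimple that is degenerate with the bubble at $\lambda_c$ lies above it on large droplets by
\begin{equation}
\tfrac23\,a_s\,\rho_0\left(\mathcal V-\tfrac{4\pi}3a^3\right)N^{-1/3}>0 .
\end{equation}
Provided that the surface states of large droplets are continuations of such dimples, a dopant slightly below threshold thus floats on the bulk liquid and yet dissolves in a range of finite droplets. A criterion for the flat surface is then not sufficient for droplets, whereas (I) is.

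In conclusion, within the sharp-interface model the surface location of Na on $^3$He and $^4$He holds for every droplet size and extends to all LJ dopants with $\lambda\le1.55$. On the flat surface, the deeper position in $^3$He is a general property of dimples. The leading size dependence of the solvation energy measures the number of displaced atoms, a relation that can be tested directly with FRDF density profiles. The largest $\lambda$ for which the surface is preferred at all sizes remains to be determined.

\end{document}
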